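\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tI}{\widetilde{\mathcal I}}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\umin}{u_{\min}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weaksto}{\stackrel{*}{\rightharpoonup}}

\begin{document}
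\title{A short existence proof for viscous and rate-independent damage systems in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knees, Rossi and Zanini studied a damage model with a $q$-Laplacian regularization on Lipschitz domains with mixed boundary conditions. They constructed weak solutions of its viscous approximation, and proved that these converge to weak parameterized solutions of the rate-independent model as the viscosity vanishes.

We give a short, self-contained proof of both results. All estimates on the damage rate come from one inequality between consecutive time steps, which telescopes. The viscous solution is obtained by passing to the limit directly in the discrete variational inequality, and the vanishing viscosity limit is reduced to Fatou's lemma. The proof uses no Gronwall lemma, elliptic bootstrap, Young measure or $\Gamma$-convergence result.
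\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge3$, be a bounded Lipschitz domain and let $q>d$. The subject of this paper is the system
\begin{subequations}\label{system}
\begin{align}
&-\operatorname{div}\big(g(z)\bbC\eps(u+u_D)\big)=\ell,\\
&\partial\mathrm R_1(z_t)+\epsilon z_t+A_qz+f'(z)+\tfrac12g'(z)\bbC\eps(u+u_D):\eps(u+u_D)\ni0
\end{align}
\end{subequations}
in $Q=\Omega\times(0,T)$. The displacement $u$ satisfies mixed boundary conditions, and the damage variable $z$ satisfies the natural boundary condition for $A_qz=-\operatorname{div}((1+|\nabla z|^2)^{(q-2)/2}\nabla z)$. The potential $\mathrm R_1(\eta)$ equals $\kappa|\eta|$ for $\eta\le0$ and $\infty$ for $\eta>0$, so $z$ can only decrease. The parameter $\epsilon>0$ is a viscosity, and $\epsilon=0$ gives the rate-independent model.

Knees, Rossi and Zanini \cite{KRZ15} proved that \eqref{system} has weak solutions obeying estimates uniform in $\epsilon$. They also proved that every such family, parameterized by arclength, converges along subsequences to a weak parameterized solution as $\epsilon\to0$. These are Theorems 3.5 and 7.4 of the arXiv version of \cite{KRZ15}. We reprove them in full as Theorems \ref{thm:viscous} and \ref{thm:vv}.

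\paragraph{The viscous problem: difficulties and earlier work.}
The elastic driving force is a priori only integrable, $A_q$ is nonlinear, $\partial\mathrm R_1$ is unbounded, and $H^2$-regularity is not available on $\Omega$. In \cite{KRZ15} the integrability of the strain is raised by an iteration taken from \cite{BM}. The rate $z_t$ is estimated separately for fixed $\epsilon$ and uniformly in $\epsilon$, each time by a discrete Gronwall lemma. The time step is sent to zero in an energy inequality with a remainder, a chain rule converts the limit into a variational inequality, and Young measures carry the uniform estimates to the limit.

The sequel \cite{KRZ19} obtains stronger solutions, but on $\mathrm C^{1,1}$ domains with pure Dirichlet conditions. The papers \cite{KRZ13,ACO,Almi} treat related models with a linear operator in place of $A_q$. We know of no proof in the present generality other than that of \cite{KRZ15}.

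\paragraph{The viscous problem: the present proof.}
There are four steps.
\begin{enumerate}
\item The damaged elasticity operator is an isomorphism plus a compact operator, so the Fredholm alternative gives $u\in W^{1,p}$ at once (Lemma \ref{lem:u}).
\item We subtract two consecutive Euler--Lagrange conditions, test with the discrete rate $v_k$, and divide by the length $(1+\|v_k\|_{L^2}^2)^{1/2}$ of the space-time velocity. The result telescopes. It yields both the uniform estimate and the estimate for fixed $\epsilon$, for every time step (Proposition \ref{prop:est}).
\item The flow rule bounds $A_qz$ from above by an integrable function, and this alone implies fractional differentiability of $\nabla z$ (Lemma \ref{lem:reg}).
\item All discrete solutions therefore lie in one compact subset of $W^{1,q}(\Omega)$. Every term of the discrete variational inequality is then convex or a product of a strongly and a weakly convergent factor, and we pass to the limit in it directly.
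\end{enumerate}
The proof gives slightly more than \cite{KRZ15}: the fractional estimate holds uniformly in time and at the endpoint exponent, and some hypotheses can be dropped.

\paragraph{The vanishing viscosity analysis.}
We use the arclength parameterization of \cite{EM} and the limit dissipation functional of \cite{MRS}. In \cite{KRZ15} the limit is taken with a $\Gamma$-convergence lemma and Young measures. We observe instead that the viscous dissipation dominates the integral of the slope with respect to arclength, up to an error $O(\sqrt\epsilon)$. This integral contains no velocity, so Fatou's lemma applies to it.

\paragraph{Origin of the tools.}
The time discretization is that of \cite{KRZ15}, as is the product rule used in step 1. For scalar equations, a result like Lemma \ref{lem:u} is proved by localization in \cite[Lemma 6.5]{HR}. Subtracting consecutive conditions and absorbing by Ehrling's lemma is the method of \cite{MZ,KRZ13,KRZ15}. The closest precedent for the telescoping in step 2 is due to Knees \cite[Proposition 2.3]{Knees}, who divides by the norm of the increment in a local minimization scheme for semilinear problems. The truncation that ends step 2 is the classical test for $L^1$-accretivity \cite{BS}. Step 3 uses Savar\'e's local translations \cite{Savare}, together with the vertical shift that \cite{KRZ15} added to them. That unilateral flows lead to measures is also exploited in \cite{KN}. Apart from textbook facts, everything we use is proved below.

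\paragraph{Plan of the paper.}
Section \ref{s:prelim} fixes the assumptions and treats the reduced energy. Section \ref{s:viscous} states the existence theorem. Its proof occupies Sections \ref{s:discrete}--\ref{s:proof}. Section \ref{s:vv} deals with the limit $\epsilon\to0$.

\section{Preliminaries}\label{s:prelim}

\subsection{Set-up}

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, $s'$ for the conjugate exponent, and $H^1=W^{1,2}(\Omega)$. Let $W^{1,s}_{\Gamma_D}$ be the space of fields in $W^{1,s}(\Omega;\R^d)$ with zero trace on $\Gamma_D\subset\partial\Omega$, and let $W^{-1,s}_{\Gamma_D}=(W^{1,s'}_{\Gamma_D})^*$. The state spaces are $\cU=W^{1,2}_{\Gamma_D}$ and $\cZ=W^{1,q}(\Omega)$. For $a\in \mathrm C(\overline\Omega)$ put
\[
\langle L_au,v\rangle=\int_\Omega a\,\bbC\eps(u):\eps(v)\dd x,\qquad \eps(u)=\tfrac12(\nabla u+\nabla u^\top).
\]

\begin{assumption}\label{ass}
The following hold throughout, with $q>d\ge3$ and $\kappa>0$.
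\begin{enumerate}
\item[(i)] $\Omega$ is a bounded Lipschitz domain, and $\Gamma_D$ is closed and has positive surface measure.
\item[(ii)] $\bbC$ is bounded, measurable, symmetric and uniformly positive definite on symmetric matrices.
\item[(iii)] $f,g\in\mathrm C^2(\R)$ satisfy $f(x)\ge K_1|x|-K_2$ and $g_1\le g\le g_2$, with positive constants $K_i,g_i$.
\item[(iv)] There is $p>d$ such that $L_1:W^{1,p}_{\Gamma_D}\to W^{-1,p}_{\Gamma_D}$ is an isomorphism,
$\ell\in\mathrm C^1([0,T];W^{-1,p}_{\Gamma_D})$, and $u_D\in\mathrm C^1([0,T];W^{1,p}(\Omega;\R^d))$.
\end{enumerate}
\end{assumption}

The hypotheses of \cite{KRZ15} imply these, with $p=p_*$. Indeed, the uniform cone condition assumed there is equivalent to a Lipschitz boundary \cite[Theorem 1.2.2.2]{Grisvard}. We do not need the interpolation scale property, the Lipschitz continuity of $\bbC$, or $\mathrm C^{1,1}$ data. We fix the exponents
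\[
\frac1r=\frac12-\frac1p,\qquad \gamma=1-\frac dq,\qquad \beta_*=\frac\gamma q .
\]
For $0<\beta<1$, the space $W^{1+\beta,q}=W^{1+\beta,q}(\Omega)$ is normed by
\[
\|z\|_{W^{1+\beta,q}}^q=\|z\|_\cZ^q+\int_\Omega\int_\Omega\frac{|\nabla z(x)-\nabla z(y)|^q}{|x-y|^{d+\beta q}}\dd x\dd y .
\]
We have the compact embeddings $W^{1+\beta,q}\Subset\cZ\Subset\mathrm C(\overline\Omega)$ and, since $p>d$, $H^1\Subset L^r(\Omega)$. By reflexivity, closed balls of $W^{1+\beta,q}$ are compact in $\cZ$, and closed balls of $\cZ$ are compact in $\mathrm C(\overline\Omega)$.

\paragraph{Standard inequalities.}
Besides the inequalities of Korn and Poincar\'e, we use Ehrling's lemma: if $X\Subset Y\subset Y_0$ are Banach spaces and $\eta>0$, then $\|\cdot\|_Y\le\eta\|\cdot\|_X+C_\eta\|\cdot\|_{Y_0}$. We also use the Gagliardo--Nirenberg inequality \cite[Theorem 5.8]{AF}
\begin{equation}\label{GN}
\|\psi\|_\infty\le C\|\psi\|_q^{\gamma}\|\psi\|_\cZ^{1-\gamma}\qquad\text{for }\psi\in\cZ .
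\end{equation}
For $\xi\in\R^d$ let
\[
G(\xi)=\tfrac1q(1+|\xi|^2)^{q/2},\qquad \omega(\xi)=(1+|\xi|^2)^{(q-2)/4}\ge1,
\]
so that $\D G(\xi)=\omega(\xi)^2\xi$ and $\D^2G\ge\omega^2\,\mathrm{Id}$. On a quarter of the segment from $\xi$ to $\eta$, the modulus is at least $\frac12\max\{|\xi|,|\eta|\}$. Hence Taylor's formula gives
\begin{equation}\label{convex}
G(\eta)-G(\xi)-\D G(\xi)\cdot(\eta-\xi)\ge c\,(1+|\xi|+|\eta|)^{q-2}|\eta-\xi|^2 .
\end{equation}
Define $\langle A_qz,w\rangle=\int_\Omega\D G(\nabla z)\cdot\nabla w\dd x$ for $z,w\in\cZ$. Symmetrizing \eqref{convex}, we get
\begin{equation}\label{monotone}
\langle A_qz_1-A_qz_2,z_1-z_2\rangle\ge c\,\|\omega(\nabla z_1)\nabla(z_1-z_2)\|_2^2 .
\end{equation}

\paragraph{Energy and dissipation.}
For $z\in\mathrm C(\overline\Omega)$ and $u\in\cU$ set
\[
\cE(t,u,z)=\int_\Omega\Big(f(z)+\tfrac12g(z)\bbC\eps(u+u_D(t)):\eps(u+u_D(t))\Big)\dd x-\langle\ell(t),u\rangle .
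\]
By Korn's inequality, $\cE(t,\cdot,z)$ has a unique minimizer $\umin(t,z)$, which is bounded in $\cU$ independently of $(t,z)$. It is characterized by
\begin{equation}\label{elast}
L_{g(z)}\umin(t,z)=\ell(t)-L_{g(z)}u_D(t).
\end{equation}
The reduced energy on $[0,T]\times\cZ$ is
\[
\cI(t,z)=\cI_q(z)+\tI(t,z),\qquad \cI_q(z)=\int_\Omega G(\nabla z)\dd x,\qquad \tI(t,z)=\cE(t,\umin(t,z),z).
\]
The dissipation potentials are $\cR_1(w)=\int_\Omega\mathrm R_1(w)\dd x$ and $\cR_\epsilon(w)=\cR_1(w)+\frac\epsilon2\|w\|_2^2$.

\subsection{Regularity of the displacement field}

\begin{lemma}\label{lem:u}
For every closed ball $\cB\subset\cZ$, the map $\umin$ is bounded from $[0,T]\times\cB$ to $W^{1,p}_{\Gamma_D}$.
\end{lemma}

\begin{proof}
Let $z\in\cB$ and $a=g(z)$, so that $a$ and $1/a$ belong to $\cZ$. Since $q>d$, we have $W^{1,p'}(\Omega)\Subset L^s(\Omega)$ for $1/s=1/p'-1/q$. Thus $v\mapsto v\otimes\nabla a$ is compact from $W^{1,p'}_{\Gamma_D}$ to $L^{p'}$, and $v\mapsto av$ is an automorphism of $W^{1,p'}_{\Gamma_D}$. The product rule
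\[
\langle L_au,v\rangle=\langle L_1u,av\rangle-\int_\Omega\bbC\eps(u):(v\otimes\nabla a)\dd x
\]
therefore exhibits $L_a:W^{1,p}_{\Gamma_D}\to W^{-1,p}_{\Gamma_D}$ as an isomorphism plus a compact operator. It is injective by Korn's inequality, so it is an isomorphism by the Fredholm alternative.

The operator $L_{g(z)}$, and hence its inverse, depends continuously on $z$ with respect to the supremum norm. As $\cB$ is compact in that norm, the inverses are uniformly bounded. The right-hand side of \eqref{elast} is bounded in $W^{-1,p}_{\Gamma_D}$, and the claim follows.
\end{proof}

\subsection{Properties of the reduced energy}

\begin{lemma}\label{lem:I}
The functional $\tI$ is of class $\mathrm C^1$ on $[0,T]\times\mathrm C(\overline\Omega)$, and $\D_z\tI(t,z)$ is the function
\[
F(t,z)=f'(z)+\tfrac12g'(z)\bbC e:e,\qquad e=\eps(\umin(t,z)+u_D(t)).
\]
Thus $\cI\in\mathrm C^1([0,T]\times\cZ)$ and $\D_z\cI=A_qz+F$. On $[0,T]\times\cZ$ we have
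\begin{equation}\label{coercive}
|\partial_t\cI(t,z)|\le C,\qquad \cI(t,z)\ge c\|z\|_\cZ-C .
\end{equation}
On $[0,T]\times\cB$, for any closed ball $\cB\subset\cZ$, we have
\begin{equation}\label{Flip}
\|F(t,z)\|_{r'}\le C_\cB,\qquad
\|F(t_1,z_1)-F(t_2,z_2)\|_{r'}\le C_\cB\big(|t_1-t_2|+\|z_1-z_2\|_r\big).
\end{equation}
\end{lemma}

\begin{proof}
Inversion of operators is smooth, so by \eqref{elast} the map $\umin:[0,T]\times\mathrm C(\overline\Omega)\to\cU$ is $\mathrm C^1$. Since $\D_u\cE$ vanishes at $\umin$, the partial derivatives of $\tI$ are those of $\cE$. This gives the formula for $F$, and
\[
\partial_t\cI=\int_\Omega g(z)\bbC e:\eps(\dot u_D)\dd x-\langle\dot\ell,\umin\rangle .
\]
Now \eqref{coercive} follows from the bound on $\umin$ in $\cU$, the growth of $f$ and Poincar\'e's inequality.

For $z_1,z_2\in\cB$, let $u_i,e_i,F_i$ correspond to $(t_i,z_i)$. Lemma \ref{lem:u} gives $\|e_i\|_p\le C_\cB$. Subtracting the two equations \eqref{elast}, we find for $v\in\cU$
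\[
\int_\Omega g(z_1)\bbC(e_1-e_2):\eps(v)\dd x=\int_\Omega(g(z_2)-g(z_1))\bbC e_2:\eps(v)\dd x+\langle\ell(t_1)-\ell(t_2),v\rangle .
\]
The choice $v=u_1-u_2$ yields $\|e_1-e_2\|_2\le C_\cB(|t_1-t_2|+\|z_1-z_2\|_r)$. Pointwise, $|F_1|\le C_\cB(1+|e_1|^2)$ and
\[
|F_1-F_2|\le C_\cB\big((1+|e_1|^2)|z_1-z_2|+(|e_1|+|e_2|)|e_1-e_2|\big).
\]
H\"older's inequality with $\frac1{r'}=\frac2p+\frac1r=\frac1p+\frac12$ gives \eqref{Flip}.
\end{proof}

\section{The viscous problem}\label{s:viscous}

\subsection{Weak solutions and the existence theorem}

After eliminating $u$, system \eqref{system} reads $\partial\cR_\epsilon(z')+\D_z\cI(t,z)\ni0$. The rate $z'$ is not known to lie in $\cZ$, so the pairing $\langle\D_z\cI(t,z),z'\rangle$ is replaced by
\[
P_z(t)=\int_\Omega\Big(\omega(\nabla z)\nabla z\cdot\omega(\nabla z)\nabla z'+F(t,z)z'\Big)\dd x .
\]
The following notion is that of \cite{KRZ15}. Curves are always identified with their $H^1$-continuous representatives.

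\begin{definition}\label{def:weak}
A \emph{weak solution} with viscosity $\epsilon$ is a curve $z\in L^\infty(0,T;\cZ)\cap W^{1,2}(0,T;H^1)$ such that $\omega(\nabla z)\nabla z'\in L^2(Q)$ and, for a.a.\ $t\in(0,T)$,
\begin{equation}\label{VI}
\cR_\epsilon(w)-\cR_\epsilon(z'(t))\ge-\langle\D_z\cI(t,z(t)),w\rangle+P_z(t)\qquad\text{for all }w\in\cZ .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:viscous}
Let Assumption \ref{ass} hold, and let $z_0\in\cZ$ satisfy $\D_z\cI(0,z_0)\in L^2(\Omega)$. For every $\epsilon>0$ there is a weak solution $z_\epsilon$ with $z_\epsilon(0)=z_0$ such that, for all $\beta\in[0,\beta_*]$,
\begin{subequations}\label{unif}
\begin{align}
\|z_\epsilon\|_{W^{1,1}(0,T;L^2(\Omega))}&\le C_0,\label{unif-a}\\
\|z_\epsilon\|_{L^{2q}(0,T;W^{1+\beta,q})}+\|z_\epsilon\|_{L^\infty(0,T;\cZ)}&\le C_0,\label{unif-b}\\
\int_0^T\|z_\epsilon\|_{W^{1+\beta,q}}^q\|z_\epsilon'\|_2\dd t&\le C_0,\label{unif-c}\\
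\int_0^T\|\omega(\nabla z_\epsilon)\nabla z_\epsilon'\|_2\dd t&\le C_0,\label{unif-d}
\end{align}
\end{subequations}
with $C_0$ independent of $\epsilon$ and $\beta$. In fact, $\|z_\epsilon(t)\|_{W^{1+\beta_*,q}}\le C_0$ for all $t\in[0,T]$. If moreover
\begin{equation}\label{sign}
0\le z_0\le1,\qquad f(0)\le f(x)\ \text{ and }\ g(0)\le g(x)\quad\text{for all }x\le0,
\end{equation}
then $0\le z_\epsilon\le1$ on $[0,T]\times\Omega$.
\end{theorem}

The proof is completed in Section \ref{s:proof}.

\subsection{The chain rule}

The next lemma is needed only in Section \ref{s:vv}. Its proof follows \cite[Section 3.2]{KRZ15}.

\begin{lemma}\label{lem:chain}
Let $z\in L^\infty(0,T;\cZ)\cap W^{1,1}(0,T;H^1)$ satisfy $\int_0^T\|\omega(\nabla z)\nabla z'\|_2\dd t<\infty$. Then $\cI_q(z(\cdot))$ and $\tI(\cdot,z(\cdot))$ are absolutely continuous on $[0,T]$, and
\[
\frac{\mathrm d}{\mathrm dt}\cI(t,z(t))=\partial_t\cI(t,z(t))+P_z(t)\qquad\text{for a.a. }t .
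\]
\end{lemma}

\begin{proof}
Since $\nabla z\in W^{1,1}(0,T;L^2)$, it has a representative that is absolutely continuous in $t$ for a.a.\ $x$. For such $x$,
\[
G(\nabla z(t_2,x))-G(\nabla z(t_1,x))=\int_{t_1}^{t_2}\omega(\nabla z)\nabla z\cdot\omega(\nabla z)\nabla z'\dd t .
\]
The integrand is in $L^1(Q)$, because $\omega(\nabla z)\nabla z\in L^\infty(0,T;L^2)$. Integrating over $\Omega$ settles $\cI_q$.

The curve $z$ stays in a closed ball of $\cZ$, so it is continuous in $\mathrm C(\overline\Omega)$. We have
\[
\tI(t+h,z(t+h))-\tI(t,z(t))=\int_0^1\Big(h\,\partial_t\tI+\int_\Omega F\,(z(t+h)-z(t))\dd x\Big)\dd\theta,
\]
with $\partial_t\tI$ and $F$ evaluated on the segment between the two points. By \eqref{coercive}, \eqref{Flip} and $z\in W^{1,1}(0,T;L^r)$, this gives absolute continuity. Dividing by $h$ gives the derivative at every $t$ at which $z$ is differentiable in $L^r(\Omega)$.
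\end{proof}

\section{Time discretization}\label{s:discrete}

\subsection{The incremental problem}

Let $z_0$ be as in Theorem \ref{thm:viscous}. Fix $\epsilon>0$ and $N\ge1$, and put $\tau=T/N$, $t_k=k\tau$. For $k=1,\dots,N$ choose
\begin{equation}\label{scheme}
z_k\in\operatorname*{Argmin}_{z\in\cZ}\Big\{\cI(t_k,z)+\tau\cR_\epsilon\Big(\frac{z-z_{k-1}}\tau\Big)\Big\},
\qquad\text{and set}\quad v_k=\frac{z_{k-1}-z_k}\tau\ge0 .
\end{equation}
Minimizers exist by the direct method, since $\cI$ is coercive, $\cI_q$ and $\cR_\epsilon$ are convex and lower semicontinuous, and $\tI$ is continuous under uniform convergence. The first-order condition is
\begin{equation}\label{dVI}
\cR_\epsilon(w)-\cR_\epsilon(-v_k)\ge-\langle\D_z\cI(t_k,z_k),w+v_k\rangle\qquad\text{for all }w\in\cZ .
\end{equation}
Put $v_0=\epsilon^{-1}|\D_z\cI(0,z_0)|\in L^2(\Omega)$ and, for $0\le k\le N$,
\[
F_k=F(t_k,z_k),\qquad \lambda_k=A_qz_k+F_k-\kappa-\epsilon v_k\in\cZ^* .
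\]
For $k\ge1$, $\lambda_k$ is the derivative at $z_k$ of the smooth functional that \eqref{scheme} minimizes over $\{z\le z_{k-1}\}$. Let $0\le\phi\in\cZ$. Small variations in the direction $-\phi$ are always admissible. Those in the direction $\phi$ are admissible if $\phi\le jv_k$ for some $j>0$. Hence
\begin{equation}\label{compl}
\langle\lambda_k,\phi\rangle\le0\quad\text{if }\phi\ge0,\qquad
\langle\lambda_k,\phi\rangle=0\quad\text{if }0\le\phi\le jv_k .
\end{equation}
By the choice of $v_0$, the first relation also holds for $k=0$.

Suppose that \eqref{sign} holds and that $z_{k-1}\ge0$. Replacing $z_k$ by $z_k^+\le z_{k-1}$ does not increase $\cI(t_k,\cdot)$, and it strictly decreases the dissipation unless $z_k^+=z_k$. By induction, \eqref{sign} implies
\begin{equation}\label{range}
0\le z_k\le z_0\le1\qquad\text{for all }k .
\end{equation}

\subsection{Higher differentiability from a one-sided bound}

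\begin{lemma}\label{lem:reg}
Let $z\in\cZ$ and $H\in L^1(\Omega)$ satisfy $\|z\|_\cZ+\|H\|_1\le M$ and
$\langle A_qz,\phi\rangle\le\int_\Omega H\phi\dd x$ for all $0\le\phi\in\cZ$. Then $\|z\|_{W^{1+\beta_*,q}}\le C$, where $C$ depends only on $M$, $q$ and $\Omega$.
\end{lemma}

\begin{proof}
Since $A_qz$ annihilates constants, every $\psi\in\cZ$ satisfies
\begin{equation}\label{measure}
-\langle A_qz,\psi\rangle=\langle A_qz,\|\psi\|_\infty-\psi\rangle\le2M\|\psi\|_\infty .
\end{equation}

Fix $x_0\in\overline\Omega$ and write $B_\rho$ for the ball of radius $\rho$ about $x_0$. As $\Omega$ is Lipschitz, there are $\rho,h_0>0$ and $\nu\in\R^d$ such that
\[
x+hb\in\Omega\qquad\text{whenever } x\in\Omega\cap B_{3\rho},\quad |b-\nu|\le1,\quad 0\le h\le h_0 .
\]
Take $\varphi\in\mathrm C_c^\infty(B_{3\rho};[0,1])$ with $\varphi=1$ on $B_{2\rho}$. For $|b-\nu|\le1$ put $\Phi_h(x)=x+h\varphi(x)b$. For small $h$ this is a diffeomorphism of $\R^d$ with $\Phi_h(\Omega)\subset\Omega$ and $|\D\Phi_h-\mathrm{Id}|\le Ch$. Let $\psi=z\circ\Phi_h-z$. Changing variables, we get
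\[
\cI_q(z\circ\Phi_h)\le(1+Ch)\,\cI_q(z),\qquad
\|\psi\|_q\le|b|\int_0^h\|(\nabla z)\circ\Phi_s\|_q\dd s\le Ch .
\]
Together with \eqref{convex}, \eqref{measure} and \eqref{GN}, this gives
\[
c\|\psi\|_\cZ^q\le Ch+\cI_q(z+\psi)-\cI_q(z)-\langle A_qz,\psi\rangle\le Ch+Ch^\gamma\|\psi\|_\cZ^{1-\gamma}.
\]
By Young's inequality, $\|\psi\|_\cZ^q\le Ch^\theta$ with $\theta=\gamma q/(q-1+\gamma)\in(\gamma,1)$. In particular,
\begin{equation}\label{shift}
\int_{\Omega\cap B_{2\rho}}|\nabla z(x+hb)-\nabla z(x)|^q\dd x\le Ch^\theta .
\end{equation}

Now let $y\ne0$ be small and $h=|y|$. Since $x+h\nu=(x+y)+h(\nu-y/h)$, we may compare both $\nabla z(x)$ and $\nabla z(x+y)$ with $\nabla z(x+h\nu)$, using \eqref{shift} with $b=\nu$ and $b=\nu-y/h$. We obtain
\[
\int_{\Omega\cap(\Omega-y)\cap B_\rho}|\nabla z(x+y)-\nabla z(x)|^q\dd x\le C|y|^\theta .
\]
Finitely many such balls cover $\overline\Omega$, so we may omit $B_\rho$. For $|y|$ bounded away from zero the estimate is trivial. Multiply by $|y|^{-d-\gamma}$ and integrate over $|y|\le\operatorname{diam}\Omega$. The integral converges because $\theta>\gamma=\beta_*q$.
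\end{proof}

\section{A priori estimates}\label{s:apriori}

In this section the constants $c,C$ do not depend on $\epsilon$, $\tau$ or $k$. Set
\[
a_k=(1+\|v_k\|_2^2)^{1/2}\quad(k\ge0),\qquad
m_k=\big(a_k^2+\|\omega(\nabla z_k)\nabla v_k\|_2^2\big)^{1/2}\quad(k\ge1).
\]

\begin{proposition}\label{prop:est}
The solutions of \eqref{scheme} satisfy
\begin{equation}\label{est}
\sum_{k=1}^N\tau m_k\le C,\qquad
\sum_{k=1}^N\tau m_k^2\le C\Big(1+\frac1\epsilon\Big),\qquad
\max_{0\le k\le N}\|z_k\|_{W^{1+\beta_*,q}}\le C .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: energy.} Comparison with $z_{k-1}$ in \eqref{scheme} gives $\cI(t_k,z_k)\le\cI(t_{k-1},z_{k-1})+C\tau$. By \eqref{coercive} and $v_k\ge0$,
\begin{equation}\label{energy}
\|z_k\|_\cZ\le C,\qquad \sum_{k=1}^N\tau\|v_k\|_1=\|z_0-z_N\|_1\le C .
\end{equation}
Thus \eqref{Flip} applies with a fixed constant. Let $k\ge1$, and let $\phi\in\cZ$ satisfy $0\le\phi\le jv_k$ for some $j>0$. By \eqref{compl} we have $\langle\lambda_k-\lambda_{k-1},\phi\rangle\ge0$, and therefore
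\begin{equation}\label{key}
\epsilon\int_\Omega(v_k-v_{k-1})\phi\dd x-\langle A_qz_k-A_qz_{k-1},\phi\rangle
\le\int_\Omega(F_k-F_{k-1})\phi\dd x\le C\tau(1+\|v_k\|_r)\|\phi\|_r .
\end{equation}

\emph{Step 2: the test function $\phi=v_k$.} The Cauchy--Schwarz inequality for $(1,v_k)$ and $(1,v_{k-1})$ in $\R\times L^2(\Omega)$ gives $\int_\Omega(v_k-v_{k-1})v_k\dd x\ge a_k(a_k-a_{k-1})$. By \eqref{monotone}, the term $-\langle A_qz_k-A_qz_{k-1},v_k\rangle$ is at least $c\tau(m_k^2-a_k^2)$. Ehrling's lemma for $H^1\Subset L^r\subset L^1$ and the bound $\|v_k\|_{H^1}\le m_k$ then give
\[
\epsilon a_k(a_k-a_{k-1})+c\tau m_k^2\le C\tau(1+\|v_k\|_r^2)\le\tfrac c2\tau m_k^2+C\tau(1+\|v_k\|_1^2).
\]
Since $1+\|v_k\|_1^2\le Ca_k(1+\|v_k\|_1)$, division by $a_k$ leaves
\[
\epsilon(a_k-a_{k-1})+\frac c2\,\tau\frac{m_k^2}{a_k}\le C\tau(1+\|v_k\|_1).
\]
We sum this, using \eqref{energy} and $\epsilon(a_0-1)\le\epsilon\|v_0\|_2\le C$, and obtain
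\begin{equation}\label{tele}
\epsilon(a_n-1)+\sum_{k=1}^n\tau\frac{m_k^2}{a_k}\le C\qquad\text{for }1\le n\le N .
\end{equation}
The first estimate in \eqref{est} follows because $a_k\le m_k$. The second follows because \eqref{tele} gives $a_k\le1+C/\epsilon$.

\emph{Step 3: the one-sided bound.} We claim that $\epsilon\|v_k\|_1\le C$. For $\epsilon\le1$ this is contained in \eqref{tele}. To cover all $\epsilon>0$, take $\phi=\min\{1,jv_k\}$ in \eqref{key}. Then $\nabla\phi$ is pointwise a nonpositive multiple of $\nabla(z_k-z_{k-1})$, so $\langle A_qz_k-A_qz_{k-1},\phi\rangle\le0$. Letting $j\to\infty$, we find
\[
\epsilon\|v_k\|_1\le\epsilon\|v_{k-1}\|_1+C\tau m_k ,
\]
and the claim follows by summation.

By \eqref{compl}, $A_qz_k\le\kappa+\epsilon v_k-F_k$ for $0\le k\le N$, and the right-hand side is now bounded in $L^1(\Omega)$. Lemma \ref{lem:reg} gives the last estimate in \eqref{est}.
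\end{proof}

\section{Proof of Theorem \ref{thm:viscous}}\label{s:proof}

Fix $\epsilon>0$. Let $\hat z_\tau$ be the piecewise affine interpolant of the $z_k$, and let $(\bar t_\tau,\bar z_\tau)=(t_k,z_k)$ on $(t_{k-1},t_k]$, where $\hat z_\tau'=-v_k$. By \eqref{est}, both $\hat z_\tau$ and $\bar z_\tau$ take values in a closed ball $\cK$ of $W^{1+\beta_*,q}$ that does not depend on $\epsilon$ or $\tau$. Moreover, $\hat z_\tau$ is bounded in $W^{1,2}(0,T;H^1)$, and $\|\bar z_\tau-\hat z_\tau\|_{H^1}\le C_\epsilon\sqrt\tau$.

The set $\cK$ is compact in $\cZ$, so on $\cK$ the metrics of $H^1$ and $\cZ$ are uniformly equivalent. By the Arzel\`a--Ascoli theorem there is $z:[0,T]\to\cK$ with $z(0)=z_0$ such that, along a sequence $\tau\to0$,
\begin{equation}\label{conv1}
\hat z_\tau,\ \bar z_\tau\to z\ \text{ in $\cZ$, uniformly in $t$},\qquad
\hat z_\tau'\weakto z'\ \text{ in }L^2(0,T;H^1).
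\end{equation}
The continuous functions $\omega(\xi)$ and $\omega(\xi)\xi$ grow at most like $|\xi|^{q/2}$. Hence
\begin{equation}\label{conv2}
\omega(\nabla\bar z_\tau)\to\omega(\nabla z)\quad\text{and}\quad
\omega(\nabla\bar z_\tau)\nabla\bar z_\tau\to\omega(\nabla z)\nabla z\qquad\text{in }L^2(Q).
\end{equation}
It follows that $\omega(\nabla\bar z_\tau)\nabla\hat z_\tau'\weakto\omega(\nabla z)\nabla z'$ in $L^1(Q)$. By \eqref{est} this sequence is bounded in $L^2(Q)$, so
\begin{equation}\label{conv3}
\omega(\nabla\bar z_\tau)\nabla\hat z_\tau'\weakto\omega(\nabla z)\nabla z'\qquad\text{in }L^2(Q).
\end{equation}
In particular, $z$ has the regularity required in Definition \ref{def:weak}.

Fix $w\in\cZ$ with $w\le0$ and a measurable set $E\subset(0,T)$. Integrating \eqref{dVI} over $E$ gives
\begin{multline*}
\int_E\Big(\cR_\epsilon(w)+\langle\D_z\cI(\bar t_\tau,\bar z_\tau),w\rangle\Big)\dd t
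\ge\int_E\cR_\epsilon(\hat z_\tau')\dd t\\
+\int_E\int_\Omega\Big(\omega(\nabla\bar z_\tau)\nabla\bar z_\tau\cdot\omega(\nabla\bar z_\tau)\nabla\hat z_\tau'+F(\bar t_\tau,\bar z_\tau)\hat z_\tau'\Big)\dd x\dd t .
\end{multline*}
The left-hand side converges by \eqref{conv1}. The first term on the right is weakly lower semicontinuous on $L^2(Q)$. The last term tends to $\int_EP_z\dd t$ by \eqref{conv1}--\eqref{conv3} and \eqref{Flip}. Since $E$ is arbitrary, the inequality in \eqref{VI} holds for this $w$ and a.a.\ $t$. Letting $w$ run through a countable dense subset of $\{w\in\cZ:w\le0\}$, we get one exceptional null set for all $w\le0$. For other $w$ the inequality is trivial. Thus $z_\epsilon:=z$ is a weak solution.

The norm of $L^1(0,T;L^2)$ is weakly lower semicontinuous on $L^2(Q)$. So \eqref{est}, \eqref{conv1} and \eqref{conv3} give
\[
\int_0^T\big(\|z'\|_2+\|\omega(\nabla z)\nabla z'\|_2\big)\dd t\le C
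\]
with $C$ independent of $\epsilon$. Since $z(t)\in\cK$ for all $t$, this proves \eqref{unif} for $\beta=\beta_*$. It follows for smaller $\beta$ with a single constant, because $\Omega$ is bounded. Finally, \eqref{range} passes to the uniform limit. \qed

\section{Vanishing viscosity limit}\label{s:vv}

\subsection{Weak parameterized solutions}

Let $\partial\cR_1(0)\subset\cZ^*$ be the subdifferential of $\cR_1$ at $0$. Define the \emph{slope}
\[
\delta(t,z)=\min_{\mu\in\partial\cR_1(0)}\|{-\D_z\cI(t,z)}-\mu\|_2\in[0,\infty],
\]
where $\|\cdot\|_2=\infty$ on $\cZ^*\setminus L^2(\Omega)$. The conjugate of a sum of two proper convex functions, one of which is finite and continuous, is the infimal convolution of their conjugates, and the infimum is attained \cite{Rock}. Applied to $\cR_\epsilon$ on $\cZ$, this gives
\begin{equation}\label{dual}
\frac1{2\epsilon}\delta(t,z)^2=\sup_{w\in\cZ}\big(-\langle\D_z\cI(t,z),w\rangle-\cR_\epsilon(w)\big).
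\end{equation}
In particular, $\delta$ is lower semicontinuous on $[0,T]\times\cZ$. As in \cite{MRS,KRZ15}, put
\[
\cM_0(\alpha,v,\zeta)=\cR_1(v)+
\begin{cases}
\zeta\|v\|_2&\text{if }\alpha=0,\\
0&\text{if $\alpha>0$ and $\zeta=0$},\\
\infty&\text{if $\alpha>0$ and $\zeta>0$}.
\end{cases}
\]

\begin{definition}
A Lipschitz curve $(\tilde t,\tilde z):[0,S]\to[0,T]\times L^2(\Omega)$, with $\tilde t$ nondecreasing and $\tilde z(s)\in\cZ$, is a \emph{weak parameterized solution} if, for all $0\le\sigma_1\le\sigma_2\le S$,
\begin{equation}\label{param}
\int_{\sigma_1}^{\sigma_2}\cM_0\big(\tilde t',\tilde z',\delta(\tilde t,\tilde z)\big)\dd s+\cI(\tilde t(\sigma_2),\tilde z(\sigma_2))
\le\cI(\tilde t(\sigma_1),\tilde z(\sigma_1))+\int_{\sigma_1}^{\sigma_2}\partial_t\cI(\tilde t,\tilde z)\,\tilde t'\dd s .
\end{equation}
\end{definition}

For a weak solution $z_\epsilon$, set
\[
s_\epsilon(t)=t+\int_0^t\|z_\epsilon'\|_2,\qquad S_\epsilon=s_\epsilon(T),\qquad
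\tilde t_\epsilon=s_\epsilon^{-1},\qquad \tilde z_\epsilon=z_\epsilon\circ\tilde t_\epsilon .
\]
Then $\tilde t_\epsilon'+\|\tilde z_\epsilon'\|_2=1$ a.e.\ in $(0,S_\epsilon)$. We extend both functions by constants beyond $S_\epsilon$.

\subsection{The convergence theorem}

The theorem applies to any family satisfying the uniform estimates, and in particular to the one constructed in Theorem \ref{thm:viscous}.

\begin{theorem}\label{thm:vv}
Let Assumption \ref{ass} hold. Let $(z_\epsilon)_{\epsilon>0}$ be weak solutions with $z_\epsilon(0)=z_0$ that satisfy \eqref{unif} for each $\beta\in[0,\beta_*)$, with a constant independent of $\epsilon$. Then every sequence $\epsilon_n\searrow0$ has a subsequence along which $S_{\epsilon_n}\to S\in[T,\infty)$ and
\begin{gather*}
(\tilde t_{\epsilon_n},\tilde z_{\epsilon_n})\weaksto(\tilde t,\tilde z)\quad\text{in }W^{1,\infty}(0,S;\R\times L^2(\Omega)),\\
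(\tilde t_{\epsilon_n},\tilde z_{\epsilon_n})\to(\tilde t,\tilde z)\quad\text{in }\mathrm C([0,S];\R\times\mathrm C(\overline\Omega)).
\end{gather*}
The limit is a weak parameterized solution. It satisfies $\tilde t(0)=0$, $\tilde t(S)=T$, $\tilde z(0)=z_0$, and $\tilde t'+\|\tilde z'\|_2\le1$ a.e. Moreover, $\tilde z\in L^\infty(0,S;\cZ)\cap L^q(0,S;W^{1+\beta,q})$ for all $\beta\in[0,\beta_*)$, and
\begin{equation}\label{mixed}
\int_0^S\|\omega(\nabla\tilde z)\nabla\tilde z'\|_2\dd s<\infty .
\end{equation}
\end{theorem}

\begin{proof}
We write the index $n$ for $\epsilon_n$ and do not relabel subsequences.

\emph{Step 1: compactness.} By \eqref{unif-a} we may assume $S_n\to S$. The curves $(\tilde t_n,\tilde z_n)$ are $1$-Lipschitz in $\R\times L^2(\Omega)$, and the $\tilde z_n$ stay in one closed ball of $\cZ$, which is compact in $\mathrm C(\overline\Omega)$. The Arzel\`a--Ascoli theorem and weak$^*$ compactness give the stated convergences, the endpoint values, the bound in $\cZ$, and $\tilde t'+\|\tilde z'\|_2\le1$. By \eqref{unif-b} and \eqref{unif-c},
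\[
\int_0^{S_n}\|\tilde z_n\|_{W^{1+\beta,q}}^q\dd s=\int_0^T\|z_n\|_{W^{1+\beta,q}}^q(1+\|z_n'\|_2)\dd t\le C_\beta .
\]
Fatou's lemma gives $\tilde z\in L^q(0,S;W^{1+\beta,q})$. For $\beta>0$, Ehrling's lemma for $W^{1+\beta,q}\Subset\cZ\subset L^2(\Omega)$ then gives $\tilde z_n\to\tilde z$ in $L^q(0,S;\cZ)$. We may therefore assume that $\nabla\tilde z_n\to\nabla\tilde z$ a.e.\ in $\Omega\times(0,S)$, and that $\tilde z_n(s)\to\tilde z(s)$ in $\cZ$ for all $s$ in a set $\Sigma\subset(0,S)$ of full measure.

\emph{Step 2: the estimate \eqref{mixed}.} The weights $\omega_j=\inf_{n\ge j}\omega(\nabla\tilde z_n)\ge1$ increase a.e.\ to $\omega(\nabla\tilde z)$. For $v\in L^2(0,S;L^2(\Omega))$ let
\[
N_j(v)=\int_0^S\|\omega_j\nabla v\|_2\dd s,
\]
where the integrand is $\infty$ if $v(s)\notin H^1$. As $\omega_j\ge1$, the integrand is lower semicontinuous in $v(s)\in L^2(\Omega)$. So $N_j$ is lower semicontinuous by Fatou's lemma, and weakly so because it is convex. The integral in \eqref{unif-d} is invariant under reparameterization, whence $N_j(\tilde z_n')\le C$ for $n\ge j$. Thus $N_j(\tilde z')\le C$, and \eqref{mixed} follows by monotone convergence.

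In particular, $\tilde z\in W^{1,1}(0,S;H^1)$. Lemma \ref{lem:chain}, applied on $[0,S]$, shows that $\cI_q(\tilde z(\cdot))$ is continuous. By Lemma \ref{lem:I}, so is $s\mapsto\cI(\tilde t(s),\tilde z(s))$.

\emph{Step 3: the viscous energy inequality.} Let $\delta_n(t)=\delta(t,z_n(t))$. Optimize over $w$ in \eqref{VI}, and use \eqref{dual} and Lemma \ref{lem:chain}. This gives, a.e.\ in $(0,T)$,
\begin{equation}\label{EDI}
\cR_1(z_n')+\frac{\epsilon_n}2\|z_n'\|_2^2+\frac{\delta_n^2}{2\epsilon_n}\le\partial_t\cI(t,z_n)-\frac{\mathrm d}{\mathrm dt}\cI(t,z_n).
\end{equation}
Hence $z_n'\le0$ and $\int_0^T\delta_n^2\dd t\le C\epsilon_n$. With $\tilde\delta_n=\delta_n\circ\tilde t_n$, we deduce
\begin{equation}\label{small}
\int_0^{S_n}\tilde\delta_n\tilde t_n'\dd s=\int_0^T\delta_n\dd t\le C\sqrt{\epsilon_n}.
\end{equation}
The two quadratic terms in \eqref{EDI} add up to at least $\delta_n\|z_n'\|_2=\delta_ns_n'-\delta_n$. Integrating, changing variables and using \eqref{small}, we obtain for $0\le\sigma_1\le\sigma_2\le S_n$
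\begin{equation}\label{EDIn}
\int_{\sigma_1}^{\sigma_2}\big(\cR_1(\tilde z_n')+\tilde\delta_n\big)\dd s+\Big[\cI(\tilde t_n,\tilde z_n)\Big]_{\sigma_1}^{\sigma_2}
\le\int_{\sigma_1}^{\sigma_2}\partial_t\cI(\tilde t_n,\tilde z_n)\,\tilde t_n'\dd s+C\sqrt{\epsilon_n}.
\end{equation}

\emph{Step 4: passage to the limit.} Put $\tilde\delta=\delta(\tilde t,\tilde z)$, so that $\tilde\delta\le\liminf_n\tilde\delta_n$ on $\Sigma$. Let $\sigma_1<\sigma_2$ belong to $\Sigma$. The energies at $\sigma_1$ and $\sigma_2$ converge. The integral of $\cR_1(\tilde z_n')$ converges because $\cR_1$ is linear on nonpositive functions. The right-hand side of \eqref{EDIn} converges because $\partial_t\cI(\tilde t_n,\tilde z_n)$ converges uniformly, by Lemma \ref{lem:I}. Fatou's lemma now gives
\begin{equation}\label{EDI0}
\int_{\sigma_1}^{\sigma_2}\big(\cR_1(\tilde z')+\tilde\delta\big)\dd s+\Big[\cI(\tilde t,\tilde z)\Big]_{\sigma_1}^{\sigma_2}
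\le\int_{\sigma_1}^{\sigma_2}\partial_t\cI(\tilde t,\tilde z)\,\tilde t'\dd s .
\end{equation}
By the continuity proved in Step 2, this extends to all $0\le\sigma_1\le\sigma_2\le S$. In particular, $\tilde\delta$ is finite a.e.

Finally, let $\zeta_j=\min\{j,\inf_{n\ge j}\tilde\delta_n\}\in L^\infty(0,S)$. By weak$^*$ convergence and \eqref{small},
\[
\int_0^S\zeta_j\tilde t'\dd s=\lim_{n\to\infty}\int_0^S\zeta_j\tilde t_n'\dd s=0 .
\]
Since $\sup_j\zeta_j\ge\tilde\delta$ a.e., we have $\tilde\delta=0$ a.e.\ on $\{\tilde t'>0\}$. Together with $\|\tilde z'\|_2\le1$, this shows that $\cM_0(\tilde t',\tilde z',\tilde\delta)\le\cR_1(\tilde z')+\tilde\delta$ a.e. Hence \eqref{EDI0} implies \eqref{param}.
\end{proof}

\end{document}
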